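\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\qrst}{q{\rm RS}t}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\bP}{\ov{\mathcal{P}}}
\newcommand{\pt}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\title{$\qrst$: A short proof by differences of transition measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
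We give a short, self-contained proof of the theorem of Aigner and Frieden that $\qrst$ is a probabilistic bijection between permutations and pairs of standard Young tableaux with Macdonald weights. We show that each bumping rule of $\qrst$ is the normalized difference of two measures, attached to Young diagrams which differ by one cell. The probabilities therefore sum to $1$ by a comparison of total masses. The relation behind this observation also gives compatibility with the weights, and the commutation relation for the $(q,t)$-up and down operators.
\end{abstract}

\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence explains the identity $n! = \sum_{\la \vdash n} f_\la^2$, in which $f_\la$ counts the standard Young tableaux of shape $\la$. This identity is the coefficient of $x_1 \cdots x_n y_1 \cdots y_n$ in the Cauchy identity for Schur functions. For Macdonald polynomials, the same coefficient reads
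\begin{equation}
\label{eq_Cauchy}
\left( \frac{1-t}{1-q} \right)^n n! = \sum_{P,Q} \psi_P(q,t) \vp_Q(q,t),
\end{equation}
where $P,Q$ are standard tableaux with a common shape of size $n$. Already for $n=2$, the terms on the two sides cannot be matched by a bijection.

Following work on one-parameter randomized insertion algorithms (e.g., \cite{BP16,BM18,OP13}), Aigner and Frieden \cite{AF} introduced a randomized correspondence called $\qrst$. Their main theorem (Theorem \ref{thm_main} below) states that $\qrst$ is a probabilistic bijection between the two sides of \eqref{eq_Cauchy}. In this paper we give a simpler proof of that theorem, with the same probabilities and the same range of parameters. We use nothing beyond the definitions and partial fractions in one variable.

\subsection{Methods}

Let $\la$ be obtained from the partition $\mu$ by adding a cell $m$, and $\nu$ from $\la$ by adding a cell $c$. The heart of $\qrst$ is a forward probability $\fP_\la(\mu \rightarrow \nu)$ that an entry bumped from $m$ lands in $c$, together with a backward probability $\bP_\la(\mu \leftarrow \nu)$. Both are defined as products, and the difficulty is to sum them. Our observation is that they are also differences:
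\begin{equation}
\label{eq_intro_diff}
\fP_\la(\mu \rightarrow \nu) = \frac{u_\la(c) - u_\mu(c)}{u_\mu(m)}, \qquad\quad
\bP_\la(\mu \leftarrow \nu) = \frac{d_\la(m) - d_\nu(m)}{d_\nu(c)}.
\end{equation}
Here $u_\la$ and $d_\la$ are $(q,t)$-versions of Kerov's transition and cotransition measures, which live on the addable and removable cells of $\la$, respectively.

The measures $u_\mu$ and $u_\la$ both have total mass $1$. When the cell $m$ is filled, the mass which it carried must therefore reappear on the addable cells of $\la$. The first formula in \eqref{eq_intro_diff} says that $\fP_\la(\mu \rightarrow \nu)$ is the share received by $c$, and the shares add up to $1$. The second formula works in the same way. Both formulas, and the total masses, are read off from the effect of adding one cell on a single rational function.

\subsubsection{More on earlier work}

The proof in \cite[\S\S 4.4--4.5]{AF} expresses each of the four kinds of probabilities through the side lengths of the diagram, converts the results to corner coordinates, and sums them by three Lagrange interpolations, two of which need a displaced corner. The off-diagonal part of the commutation relation is a separate computation \cite[\S 3.2]{AF}. A second proof is contained in the work of Frieden and Schreier-Aigner on dual RSK \cite{FSA}. There the probabilities are defined in corner coordinates and summed by interpolation, and the long step is their compatibility with the weights. In our proof the bumping probabilities are never put in coordinates and need no summation formula of their own, and the off-diagonal identity comes from the same relation as \eqref{eq_intro_diff}.

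We do use partial fractions, a form of Lagrange interpolation, to find the total masses of $u_\la$ and $d_\la$. This method is Kerov's \cite{Kerov}. The $(q,t)$-masses are known sums of Pieri coefficients; see Garsia--Tesler \cite{GT}, Garsia--Haiman \cite{GH}, and Garsia--Haglund--Xin--Zabrocki \cite[Thm.~2.4]{GHXZ}. The factor $\zeta$ which records the addition of a cell is also standard. It appears in \cite[Thm.~I.3]{GHXZ}, and closely related computations give the commutators of operators on the $K$-theory of Hilbert schemes \cite{FT,SV}. Thus we claim no novelty for Proposition \ref{prop_measures}, although we prove it in full. The passage from local rules to tableaux uses Fomin's growth diagrams \cite{Fomin} as in \cite[\S 4.6]{AF}, with a product over squares in place of an induction over lattice paths. What is new, to our knowledge, is \eqref{eq_intro_diff} and the resulting proof.

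\subsection{Future directions}

An extension of $\qrst$ to all nonnegative integer matrices is still unknown \cite{SAVP}. It would be interesting to know whether the rules of \cite{FSA}, which bump several cells at once, have a description like \eqref{eq_intro_diff}, and whether such a description suggests the missing extension.

\subsection{Outline of paper}

In \S \ref{sec_prelim}, we define $\qrst$ and state the theorems of Aigner and Frieden. In \S \ref{sec_local}, we prove \eqref{eq_intro_diff} and sum the local probabilities. In \S \ref{sec_global}, we deduce the theorems. In \S \ref{sec_spec}, which is not needed for the proof, we look at the limit $q = t \rightarrow 1$.

\section{Preliminaries on $\qrst$}
\label{sec_prelim}

\subsection{Partitions and Macdonald weights}

A partition $\la$ is regarded as the set of cells $(x,y) \in \mathbb{Z}_{>0}^2$ with $x \leq \la_y$, and $\la'$ is its conjugate. The cell $c = (x_c,y_c)$ is drawn as the square $[x_c-1,x_c] \times [y_c-1,y_c]$. We write $\la \lessdot \nu$ if the partition $\nu$ consists of $\la$ and one more cell $c = \nu/\la$. In that case $c$ is \emph{addable} to $\la$ and \emph{removable} from $\nu$. Put
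\[
\U(\la) = \{\nu : \la \lessdot \nu\}, \qquad \D^*(\la) = \{\mu : \mu \lessdot \la\} \cup \{\la\}.
\]
A cell $s = (x,y) \in \la$ has arm-length $a = \la_y - x$ and leg-length $\ell = \la'_x - y$. Working over $\mathbb{Q}(q,t)$, we set
\[
h_\la(s) = 1 - q^a t^{\ell+1}, \qquad h'_\la(s) = 1 - q^{a+1} t^\ell, \qquad b_\la(s) = \frac{h_\la(s)}{h'_\la(s)}, \qquad \kappa = \frac{1-t}{1-q}.
\]
For $\la \lessdot \nu$, let $\mc{R}$ and $\mc{C}$ be the sets of cells of $\la$ in the row and in the column of $\nu/\la$, and define
\begin{align*}
\psi_{\nu/\la} &= \prod_{s \in \mc{R}} \frac{b_\la(s)}{b_\nu(s)}, &
\alpha_{\nu/\la} &= \prod_{s \in \mc{R}} \frac{h_\la(s)}{h_\nu(s)} \prod_{s \in \mc{C}} \frac{h'_\la(s)}{h'_\nu(s)}, \\
\vp_{\nu/\la} &= \kappa \prod_{s \in \mc{C}} \frac{b_\nu(s)}{b_\la(s)}, &
\ov{\alpha}_{\nu/\la} &= \prod_{s \in \mc{R}} \frac{h'_\la(s)}{h'_\nu(s)} \prod_{s \in \mc{C}} \frac{h_\la(s)}{h_\nu(s)}.
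\end{align*}
Also put $\psi_{\la/\la} = \vp_{\la/\la} = 1$. A \emph{standard tableau} $T$ of shape $\la$ is a chain $\emptyset \lessdot \cdots \lessdot \la$, and $\psi_T, \vp_T$ are the products of $\psi$ and of $\vp$ along this chain. These are the weights of $T$ in the monomial expansions of the Macdonald polynomials \cite[Ch.~VI (7.13), ($7.13'$)]{Mac}.

\subsection{The probabilities}

Give each cell $c$ the monomial $z_c = q^{1-x_c} t^{y_c-1}$. Whenever $\mu \lessdot \la \lessdot \nu$, we use the notation
\[
m = \la/\mu, \qquad c = \nu/\la, \qquad w = z_c/z_m = q^{x_m - x_c} t^{y_c - y_m}.
\]
Since $m$ is removable from $\la$ and $c$ is addable to $\la$, either $y_c > y_m$ and $x_c \leq x_m$, or $y_c \leq y_m$ and $x_c > x_m$. Accordingly,
\begin{equation}
\label{eq_w}
w = q^a t^{\ell+1} \quad \text{ or } \quad w = q^{-a-1} t^{-\ell} \qquad \text{ for some integers } a, \ell \geq 0.
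\end{equation}
In particular, $w \neq 1$ and $w \neq t/q$.

\begin{defn}[{\cite[\S 4.3]{AF}}]
\label{defn_probs}
The \emph{local probabilities} are given, for $\la \lessdot \nu$ and $\mu \lessdot \la$, by
\begin{align*}
\fP_\la(\la \rightarrow \nu) &= t^{y_c-1} \alpha_{\nu/\la}, &
\fP_\la(\mu \rightarrow \nu) &= \eta \, \alpha_{\nu/\la} / \alpha_{\la/\mu}, \\
\bP_\la(\la \leftarrow \nu) &= t^{y_c-1} \ov{\alpha}_{\nu/\la}, &
\bP_\la(\mu \leftarrow \nu) &= \eta \, \ov{\alpha}_{\nu/\la} / \ov{\alpha}_{\la/\mu},
\end{align*}
where
\[
\eta = t^{y_c - y_m - 1} \frac{(1-q)(1-t)}{(1-w)(1-qw/t)}.
\]
\end{defn}

\subsection{Growth diagrams and the main theorem}

A \emph{growth} of $\sigma \in S_n$ is a matrix of partitions $\Lambda = (\Lambda_{ij})_{0 \leq i,j \leq n}$, weakly increasing under inclusion along rows and columns, such that $|\Lambda_{ij}| = \#\{k \leq j : \sigma(k) \leq i\}$. Its last column and last row are standard tableaux $P$ and $Q$, respectively, and we write $\Lambda : \sigma \rightarrow P,Q$. For $1 \leq i,j \leq n$, the \emph{square} of $\Lambda$ in position $(i,j)$ is
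\[
\square = \begin{pmatrix} \mu & \rho \\ \la & \nu \end{pmatrix} = \begin{pmatrix} \Lambda_{i-1,j-1} & \Lambda_{i-1,j} \\ \Lambda_{i,j-1} & \Lambda_{ij} \end{pmatrix}.
\]
If $\la = \rho \lessdot \nu$, put $\fP(\square) = \fP_\la(\mu \rightarrow \nu)$ and $\bP(\square) = \bP_\la(\mu \leftarrow \nu)$. For all other squares, put $\fP(\square) = \bP(\square) = 1$. The correspondence $\qrst$ is defined by
\[
\fP(\sigma \rightarrow P,Q) = \sum_{\Lambda : \sigma \rightarrow P,Q} \, \prod_{\square \in \Lambda} \fP(\square), \qquad
\bP(\sigma \leftarrow P,Q) = \sum_{\Lambda : \sigma \rightarrow P,Q} \, \prod_{\square \in \Lambda} \bP(\square).
\]

\begin{thm}[{Aigner--Frieden \cite[\S 4.6]{AF}}]
\label{thm_main}
Let $\sigma$ range over $S_n$, and $P,Q$ over pairs of standard tableaux with a common shape of size $n$.
\begin{enumerate}
\item For each $\sigma$, we have $\sum_{P,Q} \fP(\sigma \rightarrow P,Q) = 1$.
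\item For each $P,Q$, we have $\sum_\sigma \bP(\sigma \leftarrow P,Q) = 1$.
\item For all $\sigma, P, Q$, we have $\kappa^n \, \fP(\sigma \rightarrow P,Q) = \bP(\sigma \leftarrow P,Q) \, \psi_P \vp_Q$.
\item If $q,t \in [0,1)$ or $q,t \in (1,\infty)$, then $\fP(\sigma \rightarrow P,Q)$ and $\bP(\sigma \leftarrow P,Q)$ lie in $[0,1]$.
\end{enumerate}
\end{thm}

Parts (1)--(3) say that $\fP, \bP$ is a \emph{probabilistic bijection}, a notion due to Bufetov and Petrov \cite{BP19}. Summing (3) over $\sigma, P, Q$ gives \eqref{eq_Cauchy}. We will also obtain the operator form of the result.

\begin{thm}[{\cite[\S 3.2]{AF}}]
\label{thm_comm}
The linear operators $U\la = \sum_{\nu \gtrdot \la} \psi_{\nu/\la} \, \nu$ and $D\la = \sum_{\mu \lessdot \la} \vp_{\la/\mu} \, \mu$ on the span of all partitions satisfy $DU - UD = \kappa I$.
\end{thm}

\section{$(q,t)$-local growth rules as differences}
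\label{sec_local}

\subsection{The measures $u_\la$ and $d_\la$}

\begin{defn}
For $\la \lessdot \nu$ and $c = \nu/\la$, put
\[
u_\la(c) = q^{x_c-1} \alpha_{\nu/\la}, \qquad\qquad d_\nu(c) = \frac{1}{q^{x_c-1} \ov{\alpha}_{\nu/\la}}.
\]
Let $u_\la$ vanish on cells not addable to $\la$, and $d_\nu$ on cells not removable from $\nu$.
\end{defn}

We also need the sum $B_\la = \sum_{s \in \la} z_s$ and the rational function
\begin{equation}
\label{eq_zeta}
\zeta(\xi) = \frac{(1-q\xi)(1-\xi/t)}{(1-\xi)(1-q\xi/t)} = 1 - \frac{\xi}{t} \cdot \frac{(1-q)(1-t)}{(1-\xi)(1-q\xi/t)}.
\end{equation}
The first expression shows that $\zeta(t/(q\xi)) = \zeta(\xi)$. The second shows that $\eta = q^{x_c - x_m} (1 - \zeta(w))$, so Definition \ref{defn_probs} becomes
\begin{equation}
\label{eq_probs_ud}
\begin{aligned}
\fP_\la(\la \rightarrow \nu) &= z_c \, u_\la(c), &\qquad
\fP_\la(\mu \rightarrow \nu) &= (1-\zeta(w)) \, \frac{u_\la(c)}{u_\mu(m)}, \\
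\bP_\la(\la \leftarrow \nu) &= \frac{z_c}{d_\nu(c)}, &
\bP_\la(\mu \leftarrow \nu) &= (1-\zeta(w)) \, \frac{d_\la(m)}{d_\nu(c)}.
\end{aligned}
\end{equation}

\begin{prop}
\label{prop_measures}
For every partition $\la$,
\begin{equation}
\label{eq_mass}
\sum_c u_\la(c) = \sum_c z_c \, u_\la(c) = 1, \qquad\qquad \sum_m d_\la(m) = B_\la.
\end{equation}
For $\mu \lessdot \la \lessdot \nu$,
\begin{equation}
\label{eq_exchange}
u_\mu(c) = \zeta(w) \, u_\la(c), \qquad\qquad d_\nu(m) = \zeta(w) \, d_\la(m).
\end{equation}
\end{prop}

We prove this in \S \ref{sec_proof_prop}, after showing how it is used.

\subsection{The difference formulas}

\begin{thm}
\label{thm_diff}
For $\mu \lessdot \la \lessdot \nu$, the formulas \eqref{eq_intro_diff} hold. Consequently,
\[
\sum_{\nu \in \U(\la)} \fP_\la(\mu \rightarrow \nu) = 1 \; \text{ for } \mu \in \D^*(\la), \qquad
\sum_{\mu \in \D^*(\la)} \bP_\la(\mu \leftarrow \nu) = 1 \; \text{ for } \nu \in \U(\la).
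\]
\end{thm}

\begin{proof}
Substituting \eqref{eq_exchange} into \eqref{eq_probs_ud} gives \eqref{eq_intro_diff}. For $\mu = \la$, the forward sum is $\sum_c z_c u_\la(c) = 1$. For $\mu \lessdot \la$, every addable cell of $\mu$ except $m$ is addable to $\la$, so by \eqref{eq_mass},
\[
\sum_{\nu \in \U(\la)} \fP_\la(\mu \rightarrow \nu) = \frac{1 - (1 - u_\mu(m))}{u_\mu(m)} = 1.
\]
Likewise, every removable cell of $\nu$ except $c$ is removable from $\la$. Since $B_\nu = B_\la + z_c$,
\[
\sum_{\mu \in \D^*(\la)} \bP_\la(\mu \leftarrow \nu) = \frac{z_c + B_\la - (B_\nu - d_\nu(c))}{d_\nu(c)} = 1. \qedhere
\]
\end{proof}

\begin{ex}
Let $\mu = (1)$ and $\la = (2)$, so that $m = (2,1)$. The two measures are
\[
\begin{array}{c|ccc}
\text{cell} & (1,2) & (2,1) & (3,1) \\ \hline
\rule{0pt}{20pt} u_\mu & \dfrac{1-q}{1-qt} & \dfrac{q(1-t)}{1-qt} & 0 \\
\rule{0pt}{22pt} u_\la & \dfrac{1-q^2}{1-q^2t} & 0 & \dfrac{q^2(1-t)}{1-q^2t}
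\end{array}
\]
Of the mass which leaves $m$, the cell $(1,2)$ receives the share $\frac{1-q}{1-q^2t}$, and the cell $(3,1)$ receives the share $\frac{q(1-qt)}{1-q^2t}$. These are the two values of $\fP_\la(\mu \rightarrow \nu)$.
\end{ex}

\subsection{Proof of Proposition \ref{prop_measures}}
\label{sec_proof_prop}

Let $z$ be a new variable, and attach to each lattice point $(i,j)$ the linear polynomial $\pt{i,j} = 1 - zq^it^{-j}$. Distinct points give distinct roots. The southwest vertex of a cell $c$ gives the root $z_c$, and its northeast vertex gives $tz_c/q$. Define
\[
F_\la(z) = \prod_{m \text{ removable from } \la} \pt{x_m,y_m} \; \Big/ \prod_{c \text{ addable to } \la} \pt{x_c-1,y_c-1}.
\]
The \emph{boundary} of $\la$ is the infinite lattice path made of the east steps $(i-1,\la'_i) \rightarrow (i,\la'_i)$ and the south steps $(\la_j,j) \rightarrow (\la_j,j-1)$, for $i,j \geq 1$. For every lattice point $(k,l)$ on this path,
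\begin{equation}
\label{eq_boundary}
F_\la(z) = \frac{1}{\pt{k,l}} \prod_{i=1}^k \frac{\pt{i,\la'_i}}{\pt{i-1,\la'_i}} \prod_{j=1}^l \frac{\pt{\la_j,j}}{\pt{\la_j,j-1}}.
\end{equation}
Indeed, when $(k,l)$ takes one step, the factor gained or lost cancels the change in $1/\pt{k,l}$, so it is enough to take $(k,l) = (\la_1,0)$. The prefactor then accounts for the addable cell in the first row. The remaining product telescopes along each block of columns of equal height, whose top runs from the southwest vertex of an addable cell to the northeast vertex of a removable cell.

\begin{lem}
\label{lem_F}
If $\la \lessdot \nu$ and $c = \nu/\la$, then
\begin{equation}
\label{eq_one_cell}
F_\la(z) = \zeta(z/z_c) \, F_\nu(z).
\end{equation}
Moreover, with $M = (1-q)(1-t)/q$, we have for all partitions $\la, \nu$ and all cells $c$
\begin{equation}
\label{eq_residues}
\Big[ (1 - z/z_c) F_\la(z) \Big]_{z = z_c} = u_\la(c), \qquad
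\left[ \frac{1 - qz/(tz_c)}{F_\nu(z)} \right]_{z = tz_c/q} = -M \, d_\nu(c).
\end{equation}
\end{lem}

\begin{proof}
If $c$ is not addable to $\la$ (resp., not removable from $\nu$), both sides of the first (resp., second) equation in \eqref{eq_residues} are zero. So we may assume throughout that $\la \lessdot \nu$ and $c = (x,y) = \nu/\la$. Write $z = \xi z_c$.

Apply \eqref{eq_boundary} to $\la$ and to $\nu$ at the point $(x-1,y)$, which lies on both boundaries. Only the factors with $j = y$ differ, and hence
\[
\frac{F_\la}{F_\nu} = \frac{\pt{x,y-1} \pt{x-1,y}}{\pt{x-1,y-1} \pt{x,y}} = \zeta(\xi).
\]
Next apply \eqref{eq_boundary} to $\la$ at the point $(x-1,y-1)$. Index the $i$th factor of the first product by the cell $(i,y) \in \mc{R}$, and the $j$th factor of the second by $(x,j) \in \mc{C}$. If $a, \ell$ are the arm- and leg-length of the indexing cell in $\la$, then $\pt{i,\la'_i} = 1 - \xi q^{-a} t^{-\ell-1}$ and $\pt{\la_j,j} = 1 - \xi q^{a+1} t^\ell$. Thus
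\[
(1-\xi) F_\la = q^{x-1} \prod_{\mc{R}} \frac{\xi - q^a t^{\ell+1}}{\xi - q^{a+1} t^{\ell+1}} \prod_{\mc{C}} \frac{1 - \xi q^{a+1} t^\ell}{1 - \xi q^{a+1} t^{\ell+1}}.
\]
Passing from $\la$ to $\nu$ adds $1$ to the arm-lengths in $\mc{R}$ and to the leg-lengths in $\mc{C}$. So, factor by factor, the right-hand side equals $q^{x-1} \alpha_{\nu/\la} = u_\la(c)$ at $\xi = 1$, and $q^{x-1} \ov{\alpha}_{\nu/\la} = 1/d_\nu(c)$ at $\xi = t/q$. The first value gives the first equation in \eqref{eq_residues}. For the second equation, put $\xi = t/q$ in
\[
\frac{1 - q\xi/t}{F_\nu} = \frac{(1-q\xi)(1-\xi/t)}{(1-\xi) F_\la}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_measures}]
By \eqref{eq_one_cell}, we have $F_\mu = \zeta(z/z_m) F_\la$ and $1/F_\nu = \zeta(z/z_c)/F_\la$. Apply \eqref{eq_residues} to the first identity at $z = z_c$, and to the second at $z = tz_m/q$. The factors $\zeta$ take the values $\zeta(w)$ and $\zeta(t/(qw)) = \zeta(w)$, which are finite by \eqref{eq_w}. This proves \eqref{eq_exchange}.

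Starting from $F_\emptyset = 1/(1-z)$ and iterating \eqref{eq_one_cell}, we get $1/F_\la = (1-z) \prod_{s \in \la} \zeta(z/z_s)$. By \eqref{eq_zeta}, $\zeta(0) = 1$ and $\zeta(\xi) = 1 - M/\xi + O(\xi^{-2})$ at infinity. Hence $F_\la(0) = 1$, and $1/F_\la = 1 - z + MB_\la + O(z^{-1})$ at infinity. All poles of $F_\la$ and $1/F_\la$ are simple, so by \eqref{eq_residues} their partial fraction expansions are
\[
F_\la(z) = \sum_c \frac{u_\la(c)}{1 - z/z_c}, \qquad
\frac{1}{F_\la(z)} = 1 - z + MB_\la - M \sum_m \frac{d_\la(m)}{1 - qz/(tz_m)}.
\]
Setting $z = 0$ gives $\sum_c u_\la(c) = 1$ and $\sum_m d_\la(m) = B_\la$. Evaluating $-zF_\la(z)$ at infinity gives $\sum_c z_c u_\la(c) = 1$.
\end{proof}

\section{From local rules to tableaux}
\label{sec_global}

\subsection{Admissible squares}

Consider a square $\square = \left( \begin{smallmatrix} \mu & \rho \\ \la & \nu \end{smallmatrix} \right)$ of partitions in which each of the inclusions $\mu \subseteq \la \subseteq \nu$ and $\mu \subseteq \rho \subseteq \nu$ adds at most one cell. Call it \emph{admissible} if $\varepsilon = |\nu| - |\la| - |\rho| + |\mu|$ is nonnegative. If $\la \neq \rho$, say $\rho \not\subseteq \la$, then $\mu \subseteq \la \cap \rho \subsetneq \rho$ and $\la \subsetneq \la \cup \rho \subseteq \nu$ determine $\mu$ and $\nu$. So the admissible squares are of three types:
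\begin{enumerate}
\item[I.] $\mu = \la = \rho = \nu$;
\item[II.] $\la \neq \rho$, \ $\mu = \la \cap \rho$, \ $\nu = \la \cup \rho$;
\item[III.] $\la = \rho$, \ $\mu \in \D^*(\la)$, \ $\nu \in \U(\la)$.
\end{enumerate}
We have $\varepsilon = 1$ in type III with $\mu = \la$, and $\varepsilon = 0$ otherwise. Recall that $\fP(\square) = \bP(\square) = 1$ in types I and II.

\begin{lem}
\label{lem_square}
Every admissible square satisfies
\begin{equation}
\label{eq_square}
\kappa^\varepsilon \, \psi_{\la/\mu} \, \vp_{\rho/\mu} \, \fP(\square) = \bP(\square) \, \psi_{\nu/\rho} \, \vp_{\nu/\la}.
\end{equation}
\end{lem}

\begin{proof}
Put $g_\la = \prod_{s \in \la} q^{x_s-1}(1-t)/h_\la(s)$. For any $\la \lessdot \nu$ we have $g_\nu/g_\la = q^{x_c-1} \prod_{s \in \mc{R} \cup \mc{C}} h_\la(s)/h_\nu(s)$, so the definitions give
\[
\psi_{\nu/\la} = d_\nu(c) \, \frac{g_\nu}{g_\la}, \qquad\qquad \vp_{\nu/\la} = \kappa \, u_\la(c) \, \frac{g_\la}{g_\nu}.
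\]
If $\varepsilon = 1$, both sides of \eqref{eq_square} therefore equal $\kappa z_c u_\la(c)$, by \eqref{eq_probs_ud}.

Let $\varepsilon = 0$. If $\mu = \la$ then $\rho = \nu$, and if $\mu = \rho$ then $\la = \nu$; in these cases \eqref{eq_square} is trivial. Otherwise $\mu \lessdot \la \lessdot \nu$ and $\mu \lessdot \rho \lessdot \nu$. After division by $\kappa g_\la/g_\rho$, equation \eqref{eq_square} reads
\begin{align*}
d_\la(m) \, u_\mu(c) &= d_\nu(m) \, u_\la(c) && \text{ if } \la \neq \rho, \\
d_\la(m) \, u_\mu(m) \, \fP_\la(\mu \rightarrow \nu) &= \bP_\la(\mu \leftarrow \nu) \, d_\nu(c) \, u_\la(c) && \text{ if } \la = \rho.
\end{align*}
Both sides of the first line equal $\zeta(w) d_\la(m) u_\la(c)$, by \eqref{eq_exchange}. Both sides of the second equal $(1-\zeta(w)) d_\la(m) u_\la(c)$, by \eqref{eq_probs_ud}.
\end{proof}

Theorem \ref{thm_diff} and the type III case of Lemma \ref{lem_square} together recover the local probabilistic bijection between $\D^*(\la)$ and $\U(\la)$ of \cite[\S 4.3]{AF}.

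\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_comm}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A matrix of partitions is a growth of $\sigma$ if and only if its first row and column consist of empty partitions, its squares are admissible, and $\varepsilon = 1$ exactly in the positions $(\sigma(j),j)$.

(1) Build the growths of $\sigma$ one square at a time from the northwest, choosing $\nu$ when $\mu, \la, \rho$ and $\varepsilon$ are known. In a position $(\sigma(j),j)$, the prescribed sizes of $\mu, \la, \rho$ agree, so $\mu = \la = \rho$. By the list of types, at every step either there is a unique choice, with $\fP(\square) = 1$, or $\nu$ runs over $\U(\la)$ with $\fP(\square) = \fP_\la(\mu \rightarrow \nu)$. By Theorem \ref{thm_diff}, the choices at each step have total weight $1$.

(2) Put $P$ in the last column and $Q$ in the last row, and fill in admissible squares from the southeast, choosing $\mu$ when $\la, \rho, \nu$ are known. Either there is a unique choice, with $\bP(\square) = 1$, or $\mu$ runs over $\D^*(\la)$. Again the choices have total weight $1$ by Theorem \ref{thm_diff}. In a completed matrix, the entries of the first row and column are empty, since $\Lambda_{0,n} = \Lambda_{n,0} = \emptyset$. The sum of the numbers $\varepsilon$ along any row or column of squares telescopes to $1$, so they form a permutation matrix. Hence the completed matrices are exactly the growths $\Lambda : \sigma \rightarrow P,Q$ for $\sigma \in S_n$.

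(3) Multiply \eqref{eq_square} over all squares of a growth $\Lambda : \sigma \rightarrow P,Q$. An edge shared by two squares contributes the same nonzero factor $\psi$ or $\vp$ to each side, and the edges in the first row and column contribute $1$. What remains is
\[
\kappa^n \prod_{\square \in \Lambda} \fP(\square) = \psi_P \vp_Q \prod_{\square \in \Lambda} \bP(\square).
\]
Now sum over $\Lambda$.

(4) In either range of $q,t$, the binomials $1 - q^it^j$ with $i,j \geq 0$ and $i+j > 0$ are nonzero and all have the same sign. So every $\alpha$ and $\ov{\alpha}$ is finite and positive. In the two cases of \eqref{eq_w}, $\eta$ equals
\[
\frac{(1-q)(1-t)}{(1 - q^a t^{\ell+1})(1 - q^{a+1} t^\ell)}
\]
multiplied by $t^\ell$ and by $q^{2a+1} t^\ell$, respectively. Thus all local probabilities are finite and nonnegative, and (4) follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comm}]
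Taking the coefficient of $\la$ in the image of $\rho$, we must show that
\[
\kappa \, \delta_{\la,\rho} + \sum_{\mu \lessdot \la, \rho} \psi_{\la/\mu} \vp_{\rho/\mu} = \sum_{\nu \gtrdot \la, \rho} \psi_{\nu/\rho} \vp_{\nu/\la}.
\]
If $\la \neq \rho$, either both sums are empty or this is \eqref{eq_square} for one square of type II. If $\la = \rho$, sum \eqref{eq_square} over $\mu \in \D^*(\la)$ and $\nu \in \U(\la)$, and apply Theorem \ref{thm_diff}.
\end{proof}

\section{The $q = t \rightarrow 1$ specialization}
\label{sec_spec}

Let $H_\la$ be the product of the ordinary hook-lengths of $\la$, and let $\mu \lessdot \la \lessdot \nu$ with $|\la| = n$. As $q = t \rightarrow 1$, we have
\[
u_\la(c) \rightarrow H_\la/H_\nu, \qquad d_\la(m) \rightarrow H_\la/H_\mu, \qquad B_\la \rightarrow n, \qquad \zeta(w) \rightarrow 1 - 1/r_{\mu\nu}^2.
\]
Here $r_{\mu\nu} = a + \ell + 1$, with $a, \ell$ as in \eqref{eq_w}, is the hook-length in $\la$ of the cell $(\min(x_m,x_c), \min(y_m,y_c))$. The last sum in \eqref{eq_mass} says that $n!/H_\la$ obeys the recursion $f_\la = \sum_{\mu \lessdot \la} f_\mu$, so it amounts to the hook-length formula $f_\la = n!/H_\la$. The first sum then becomes $\sum_{\nu \gtrdot \la} f_\nu = (n+1) f_\la$, and \eqref{eq_exchange} becomes
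\[
\frac{f_\mu f_\nu}{r_{\mu\nu}^2} = f_\mu f_\nu - \frac{n+1}{n} f_\la f_\rho,
\]
where $\rho = \mu \cup \{c\}$, and $f_\rho = 0$ if $\rho$ is not a partition. Summing over $\nu$ or over $\mu$ by means of the two recursions gives
\[
\sum_{\nu \gtrdot \la} \frac{f_\mu f_\nu}{r_{\mu\nu}^2} = \frac{n+1}{n} f_\la^2, \qquad\qquad
\frac{f_\la f_\nu}{n} + \sum_{\mu \lessdot \la} \frac{f_\mu f_\nu}{r_{\mu\nu}^2} = \frac{n+1}{n} f_\la^2.
\]
Aigner and Frieden found these two identities and asked for a better understanding of them \cite[\S 4.3]{AF}. Each is the difference of two instances of a classical recursion, taken at adjacent partitions.

\begin{thebibliography}{99}

\bibitem{AF}
F.~Aigner and G.~Frieden.
$q$RS$t$: A probabilistic Robinson--Schensted correspondence for Macdonald polynomials.
\emph{Int. Math. Res. Not. IMRN}, 2022(17):13505--13568, 2022. Section numbers refer to arXiv:2009.03526.

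\bibitem{BP16}
A.~Borodin and L.~Petrov.
Nearest neighbor Markov dynamics on Macdonald processes.
\emph{Adv. Math.}, 300:71--155, 2016.

\bibitem{BM18}
A.~Bufetov and K.~Matveev.
Hall--Littlewood RSK field.
\emph{Selecta Math. (N.S.)}, 24:4839--4884, 2018.

\bibitem{BP19}
A.~Bufetov and L.~Petrov.
Yang--Baxter field for spin Hall--Littlewood symmetric functions.
\emph{Forum Math. Sigma}, 7:e39, 2019.

\bibitem{FT}
B.~Feigin and A.~Tsymbaliuk.
Equivariant $K$-theory of Hilbert schemes via shuffle algebra.
\emph{Kyoto J. Math.}, 51:831--854, 2011. arXiv:0904.1679.

\bibitem{Fomin}
S.~Fomin.
Schensted algorithms for dual graded graphs.
\emph{J. Algebraic Combin.}, 4:5--45, 1995.

\bibitem{FSA}
G.~Frieden and F.~Schreier-Aigner.
$qt$RSK${}^*$: A probabilistic dual RSK correspondence for Macdonald polynomials.
arXiv:2403.16243, 2024.

\bibitem{GHXZ}
A.~M. Garsia, J.~Haglund, G.~Xin, and M.~Zabrocki.
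Some new applications of the Stanley--Macdonald Pieri rules.
arXiv:1407.7916, 2014.

\bibitem{GH}
A.~M. Garsia and M.~Haiman.
A random $q,t$-hook walk and a sum of Pieri coefficients.
\emph{J. Combin. Theory Ser. A}, 82:74--111, 1998.

\bibitem{GT}
A.~M. Garsia and G.~Tesler.
Plethystic formulas for Macdonald $q,t$-Kostka coefficients.
\emph{Adv. Math.}, 123:144--222, 1996.

\bibitem{Kerov}
S.~V. Kerov.
Anisotropic Young diagrams and Jack symmetric functions.
\emph{Funct. Anal. Appl.}, 34:41--51, 2000. arXiv:math/9712267.

\bibitem{Mac}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{OP13}
N.~O'Connell and Y.~Pei.
A $q$-weighted version of the Robinson--Schensted algorithm.
\emph{Electron. J. Probab.}, 18, no.~95, 2013.

\bibitem{SV}
O.~Schiffmann and E.~Vasserot.
The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$.
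\emph{Duke Math. J.}, 162:279--366, 2013. arXiv:0905.2555.

\bibitem{SAVP}
F.~Schreier-Aigner and J.~Valencia-Porras.
Equivalence of a $(q,t)$-RSK and a $(q,t)$-Bender--Knuth involution.
arXiv:2612.11946, 2026.

\end{thebibliography}

\end{document}
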